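# INTERNAL MOTION AND NEUTRON-STAR COLLAPSE: A SOUND-SPEED CRITERION IN FULL GENERAL RELATIVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the proposal that velocity-dependent relativistic terms can compress a neutron star and promote its collapse. We treat an arbitrary steady internal flow to second order in its velocity, without conformal flatness or any expansion in compactness. We show that a small vortex in the core lowers the maximum mass if the central sound speed exceeds $1/\sqrt3$, and raises it if the sound speed is below this value. Above the threshold the vortex also shrinks a stable star of given mass, and it raises the central density of stars near the maximum mass. We also show that ordinary differential rotation, if concentrated near the axis, lowers the maximum mass for the stiffest causal equation of state. Velocity-dependent compression therefore exists in general relativity. It is driven by motion within the star's own rest frame and needs no companion.

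## I. INTRODUCTION

Simulations of close binaries [1] once indicated that neutron stars are compressed as they approach each other. Mathews, Marronetti and Wilson [2] attributed this to velocity-dependent terms which strengthen the self gravity of a moving fluid. They argued that an independent test must leave the flow unconstrained and retain all such terms.

Most of the numerical effect was later traced to an error in the momentum constraint [3,4]. Accurate irrotational sequences show a falling central density [5], and tidal forces were found to be stabilizing [6–8]. The closest positive result is that of Favata [9]. He showed, with Newtonian self gravity, that a star with an internal current can be compressed by the gravitomagnetic tide of a companion.

These results leave open the physical question raised in Ref. [2]. Can the gravity of fluid motion itself outweigh the support which that motion provides? Experience with rotating stars suggests that it cannot, since the differentially rotating models of Ref. [10] support more mass than static ones.

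The purpose of this paper is to show that it can, and to determine when. Let $T$ be the kinetic energy of the flow and $c_0$ the central sound speed, with $G=c=1$. We obtain three results.

1. For any slow steady flow, the change in the maximum mass is one integral over the flow, weighted by the critical radial mode of the static star [Eq. (18)].

2. Every static star admits a small steady vortex at its center. In the limit of small size, this vortex changes the maximum mass by
$$
\delta M_{\max}=-2\mathcal K\,T\left(1-\frac1{3c_0^2}\right),\tag{1}
$$
where $\mathcal K>0$ is a constant of the static sequence. The same factor controls the change in radius of every stable star.

3. For the stiffest causal equation of state (EOS), the standard $j$-constant rotation law with a narrow core lowers the maximum mass. In the narrow limit the reduction is at least about $0.44\,T$.

We work in second-order perturbation theory in the velocity, as in the theory of slow rotation [11]. All calculations are analytic.

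## II. THE STATIONARY FIELD EQUATIONS

We consider a cold fluid with rest-mass density $\rho$, energy density $e$ and pressure $P$. We write
$$
\sigma=e+P=\rho h,\qquad H=\ln h,\qquad c_s^2=dP/de>0 .
$$
The EOS is smooth for $P>0$, and $h=1$ at the surface. The density there either vanishes as for a polytrope or has a finite value.

### A. Slow flows

Any stationary metric can be written as
$$
ds^2=-\alpha^2(dt+A_idx^i)^2+\gamma_{ij}dx^idx^j .\tag{2}
$$
Vector operations and the volume element $dV$ refer to $\gamma_{ij}$. Let $\mathbf v$ be the fluid velocity measured by observers at rest, and let $\mathbf B=\nabla\times\mathbf A$. The fields $\mathbf v$ and $\mathbf A$ are of first order, while $\alpha$, $\gamma_{ij}$ and $h$ change at second order. The static star has $h\alpha=\mu$, a constant.

At first order, baryon conservation and the time-space Einstein equations [12] read
$$
\nabla\cdot(\alpha\rho\,\mathbf v)=0,\qquad 
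\nabla\times(\alpha^3\mathbf B)=16\pi\alpha^2\sigma\,\mathbf v .\tag{3}
$$
Through second order, the other Einstein equations [12] are those of a static fluid with an additional energy density and stress,
$$
e_x=\sigma v^2-\frac{3\alpha^2B^2}{32\pi},\qquad
\tau^{ij}=\sigma v^iv^j+\frac{\alpha^2}{32\pi}\left(2B^iB^j-B^2\gamma^{ij}\right).\tag{4}
$$
These contain all velocity-dependent terms at this order.

The Euler equation in the form $u^\mu\partial_{[\mu}(hu_{\nu]})=0$ [13] becomes
$$
\nabla\mathcal B=\alpha\,\mathbf v\times(\nabla\times\mathbf p),\qquad 
\mathbf p=h\mathbf v-\mu\mathbf A,\tag{5}
$$
where $\mathcal B=h\alpha(1-v^2)^{-1/2}$ is the Bernoulli function. A solution of Eq. (3) is thus a steady flow when the right side of Eq. (5) is a gradient.

The second-order equations are linear on a spherical background, so their multipoles decouple. Only the spherical part affects the masses and the mean radius.

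The other parts present no obstruction for the flows constructed below. Reflection symmetry excludes a polar dipole source, and the axial equations are algebraic once the source is conserved. For $l\ge2$ the polar operator is that of a static tide. Its $l=1$ member has the nodeless solution $y\alpha'/\alpha^2$, in the notation below, so it is invertible for $l\ge2$ by Sturm comparison.

### B. The static sequence

Let $r$ be the areal radius, $m(r)$ the enclosed mass, $R$ the stellar radius and $M=m(R)$. Define
$$
y=\sqrt{1-\frac{2m}r},\quad s=\frac\alpha y,\quad x=\frac{r\alpha'}{\alpha},\quad W=\frac{4\pi r^2\sigma}{y^2}.
$$
The Tolman–Oppenheimer–Volkoff (TOV) equations are
$$
m'=4\pi r^2e,\qquad -rH'=x=\frac{m+4\pi r^3P}{ry^2}.\tag{6}
$$
They imply
$$
\frac{rs'}s=W,\qquad \frac{ry'}y=x-W,\qquad rx'=(1+x)(1+W)-2x^2-y^{-2},\tag{7}
$$
$$
y^2(1+2x-W)=1-4\pi r^2(e-P).\tag{8}
$$
Outside the star $s=1$. We continue $H$ into that region as $\ln(\mu/\alpha)$, where $\mu=\sqrt{1-2M/R}$.

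A dot denotes $-\partial/\partial H_c$ along the static sequence at fixed $r$, where $H_c$ is the central value of $H$. Thus it points toward lower central density. Inside the star we put
$$
\zeta=-\frac{\dot m}{4\pi r^3\sigma},\qquad \eta=x\zeta-\dot H .\tag{9}
$$
Here $r\zeta$ is the outward displacement of a fluid shell, and $\eta$ is the fractional decrease of its enthalpy. Differentiating Eq. (6) gives
$$
r\zeta'=\frac\eta{c_s^2}-(3-x)\zeta,\qquad r\dot H'=-W\dot H+(1+2x)W\zeta .\tag{10}
$$
With Eq. (7), the second equation becomes
$$
r\eta'=\left(\frac x{c_s^2}-W\right)\eta-Q\zeta,\qquad Q=x^2+2x+y^{-2}-1>0 .\tag{11}
$$
At the center $\eta=1$ and $\zeta=1/(3c_0^2)$.

The strain $\Theta_{ij}$ of this displacement has two tangential eigenvalues $\zeta$ and the radial eigenvalue
$$
\Theta_r=(r\zeta)'-\frac{\dot y+r\zeta y'}{y}.\tag{12}
$$
Inside the star this equals $\eta/c_s^2-2\zeta$.

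By the *critical star* we mean the nondegenerate mass maximum which ends a stable branch. There $\dot M=0$ and $\eta(R)=0$, and the displacement is the fundamental radial mode, which has no node [14]. Hence $\zeta>0$. Equation (11) can be written $r(s\rho\eta)'=-s\rho Q\zeta$, so that $\eta>0$ for $r<R$. Also
$$
\mathcal K\equiv\frac\mu{\dot\mu}=\frac1{x(R)\,\zeta(R)}>0 .\tag{13}
$$

## III. RELATIVISTIC HYDRODYNAMICS

### A. Response of the star

Average Eq. (4) over angles. We keep the name $e_x$ for the mean energy density, and write $p_r$ and $p_t$ for the mean radial and tangential stresses. The spherical equations are the TOV equations with these additional sources,
$$
m'=4\pi r^2(e+e_x),\qquad 
H'=-\frac{m+4\pi r^3(P+p_r)}{r^2y^2}-\frac{\mathcal F}\sigma ,\tag{14}
$$
$$
\mathcal F=p_r'+\frac xr(e_x+p_r)+\frac2r(p_r-p_t).
$$
The term $\mathcal F$ comes from the radial Bianchi identity, which reads $\sigma(H+\ln\alpha)'=-\mathcal F$. It vanishes in vacuum.

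Let $(\delta m,\delta H)$ be any regular solution of the linearization of Eq. (14). The pair $(\dot m,\dot H)$ solves the homogeneous system, whose coefficient matrix has trace $-s'/s$. Their Wronskian therefore obeys
$$
\left[s(\dot m\,\delta H-\dot H\,\delta m)\right]'
=4\pi r^2s\left(r\zeta\mathcal F+\frac{\dot y}y\,p_r-\dot He_x\right).\tag{15}
$$
A finite surface density adds a delta function only to an off-diagonal coefficient, and so does not alter this identity.

The Wronskian vanishes at the center. At infinity $s\to1$ and $H\to\ln\mu$, where $\mu$ is the value of $\alpha$ at the mean surface. Thus
$$
\frac{\dot\mu}\mu\,\delta M-\dot M\,\frac{\delta\mu}\mu
=-\int\alpha\left(r\zeta\mathcal F+\frac{\dot y}y\,p_r-\dot He_x\right)dV .\tag{16}
$$

For the critical star, $\zeta$ is finite at the surface. We may continue it outward with compact support, because $\mathcal F=0$ there. Integrating the $p_r'$ term by parts, with $rs'/s=W$, turns the integrand of Eq. (16) into
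$$
r\zeta\mathcal F+\frac{\dot y}y\,p_r-\dot He_x\;\longrightarrow\;\eta e_x-p_r\Theta_r-2p_t\zeta .\tag{17}
$$

Now consider a smooth family of stirred stars labeled by $H_c$. To leading order, the change in its maximum mass is $\delta M$ evaluated at the critical star. It does not depend on how the flow is continued along the family. We obtain
$$
\boxed{\;\delta M_{\max}=\mathcal K\int\alpha\left(\tau^{ij}\Theta_{ij}-\eta\,e_x\right)dV\;}\tag{18}
$$
No symmetry of the flow has been assumed. The first term is the support provided by the motion, and the second is its additional gravity.

### B. Baryon mass and central density

Define
$$
T=\frac12\int\alpha\sigma v^2dV,\qquad T_g=\frac1{32\pi}\int\alpha^3B^2dV .
$$
The baryon mass is
$$
M_B=\int\rho\,(1-v^2)^{-1/2}(1-\alpha\mathbf A\cdot\mathbf v)\,dV .
$$
Equation (3) gives $\int\alpha^2\sigma\mathbf A\cdot\mathbf v\,dV=2T_g$. Since $\mu\rho=\alpha\sigma$, the explicit velocity terms contribute $(T-2T_g)/\mu$ to $M_B$.

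For the remaining part, let $b(r)=\int_0^r4\pi r^2\rho\,dr/y$. Using $h\,\delta\rho=\delta e$ and Eq. (14), we find
$$
\mu\,\delta b'=(s\,\delta m)'-4\pi r^2s\,e_x .
$$
Since $\int\alpha e_xdV=2T-3T_g$, integration gives
$$
\mu\,\delta M_B=\delta M-T+T_g .\tag{19}
$$

Suppose that a flow has $\delta M_{\max}<0$ and $T_g<T$. Then it also lowers the maximum baryon mass. Stars just below the static limit have no equilibrium in the stirred family.

Such a flow also compresses the stable stars close to that limit. At fixed baryon mass,
$$
\delta H_c=-\frac{\delta M_B|_{H_c}}{dM_B/dH_c}.\tag{20}
$$
By continuity, $\delta M_B|_{H_c}$ is negative near the critical star, while the denominator is positive on the stable side. Hence the central density rises throughout an interval of stable stars adjoining the maximum.

## IV. STEADY FLOWS

We now construct flows which satisfy Eqs. (3) and (5), and evaluate their effect. Both of our examples are axisymmetric. With $\varpi=r\sin\theta$, we write the covariant azimuthal components as
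$$
v_\phi=\frac{\Omega\varpi^2}\alpha,\qquad A_\phi=\frac{\omega\varpi^2}{\alpha^2},\qquad p_\phi=\frac{h\varpi^2}{\alpha}(\Omega-\omega).
$$
The azimuthal part of Eq. (3) is Hartle's frame-dragging equation [11],
$$
\nabla\cdot\left(\frac{\varpi^2}\alpha\nabla\omega\right)=-16\pi\sigma\frac{\varpi^2}\alpha(\Omega-\omega).\tag{21}
$$

### A. Bench mark: the Newtonian limit

For a Newtonian $\Gamma=4/3$ polytrope the critical mode is homologous. Then $\Theta_{ij}=\zeta\gamma_{ij}$, $\eta\ll\zeta$ and $\mathcal K=R/(M\zeta)$. Equation (18) gives $\delta M_{\max}=2TR/M$.

This agrees with the virial result $\delta M/M=3T/|E_g|$, since the gravitational energy is $|E_g|=3M^2/(2R)$. In this limit every flow raises the maximum mass.

### B. A vortex in the core

We adapt the spherical vortex of Hicks, Moffatt and Prendergast [15] to the relativistic star. Let $\psi=f(r)\sin^2\theta$, with $f=0$ for $r\ge a$, and take
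$$
\alpha\rho\,\mathbf v_{\rm pol}=\nabla\psi\times\nabla\phi,\qquad p_\phi=k\psi ,\tag{22}
$$
where $k$ is a constant. This conserves baryons.

The poloidal part of Eq. (3) gives $\alpha^3B_\phi=16\pi\mu\psi$. Equation (21) is solved by a function $\omega(r)$ with
$$
\left(\frac{r^4\omega'}s\right)'=-\frac{16\pi r^2\rho kf}{y},\qquad\omega(\infty)=0 .\tag{23}
$$

For $r<a$ we require
$$
\nabla\times\mathbf p=k\alpha\rho\,\mathbf v+C\rho\,\partial_\phi ,\tag{24}
$$
with $C$ constant. The right side of Eq. (5) is then $-C\nabla\psi$, which is a gradient.

The poloidal part of Eq. (24) holds identically. With $q=h/(\alpha\rho)$, its azimuthal part is
$$
y\,(qyf')'-\frac{2q}{r^2}f+\left(\frac{k^2}q+\frac{16\pi\mu^2}{\alpha^3}\right)f=-\rho r^2(C+k\omega).\tag{25}
$$

For $r>a$ we have $\nabla\times\mathbf p=0$, so Eq. (5) holds there too. If $f(a)=f'(a)=0$, the velocity and the Bernoulli function are continuous at $r=a$. It remains to meet these two conditions.

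Put $r=az$, $f=a^2F(z)$, $k=\kappa q_c/a$ and $C=-\kappa^2q_c/(\rho_ca^2)$, where the subscript denotes the center. The background coefficients are constant up to $O(a^2)$. By Eq. (23), the term in $\omega$ is also a relative correction of $O(a^2)$. As $a\to0$, Eq. (25) therefore becomes
$$
F''-\frac{2F}{z^2}+\kappa^2F=\kappa^2z^2 .
$$
The regular solution with $F(1)=0$ is given in terms of spherical Bessel functions by
$$
F=z^2\left[1-\frac{j_1(\kappa z)}{z\,j_1(\kappa)}\right],\qquad F'(1)=\frac{\kappa\,j_2(\kappa)}{j_1(\kappa)}.\tag{26}
$$

Let $\kappa_0\simeq5.76$ be the first positive zero of $j_2$. It is simple, and $j_1(\kappa_0)\neq0$. The boundary-value problem with $F(1)=0$ is thus invertible near $\kappa_0$, and remains so for small $a$. Its solution depends continuously on $a$ and $\kappa$, and $F'(1)$ changes sign near $\kappa_0$. Hence both conditions can be met for every sufficiently small $a$. Multiplying $f$ and $C$ by a constant $\epsilon$ makes the flow as slow as desired.

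For this flow $T\sim\epsilon^2a^3$. Inside the vortex $B\sim\epsilon a$, and outside it $B\sim\epsilon a^4/r^3$ and $v\sim\epsilon a^4/r^2$. The gravitomagnetic terms and the exterior flow therefore contribute only a fraction $O(a^2)$.

The integral in Eq. (16) is thus dominated by the core, where Eq. (17) applies to any star of the sequence. (To see this, cut $\zeta$ off smoothly near $R/2$. The outer part contributes $O(\epsilon^2a^8)$, since $\mathcal F/\sigma$ there is the radial gradient of the mean $v^2/2$.) In the core, $\eta\to1$ and $\Theta_{ij}\to\gamma_{ij}/(3c_0^2)$. We obtain
$$
\frac{\dot\mu}\mu\,\delta M-\dot M\,\frac{\delta\mu}\mu=-2T\left(1-\frac1{3c_0^2}\right)+o(T).\tag{27}
$$

At the critical star this is Eq. (1). For any other stable star we set $\delta M=0$ and use $\mu^2=1-2M/R$, whose frame-dragging correction is negligible. The mean radius then changes by
$$
\delta R\big|_M=-\frac{2\mu^2R^2}{M}\,\frac{T}{dM/dH_c}\left(1-\frac1{3c_0^2}\right)+o(T).\tag{28}
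$$

Thus, for any EOS, a small vortex shrinks every stable star with $c_0^2>1/3$ and expands every stable star with $c_0^2<1/3$. If the critical star has $c_0^2>1/3$, both maximum masses decrease, and Eq. (20) gives an increase of central density near the maximum.

There is a simple check on the threshold. Radial force balance in a small vortex gives $\int\delta P\,dV=-\frac13\int\sigma v^2dV$. The excess mass which the vortex presents to the rest of the star is therefore
$$
\int\left(\sigma v^2+\frac{\delta P}{c_0^2}\right)dV=\left(1-\frac1{3c_0^2}\right)\int\sigma v^2dV .
$$
The motion adds energy, and its stress expels matter. Stiff matter is expelled too little to compensate.

### C. Differential rotation

Next we consider pure rotation with the $j$-constant law [16]. With $\chi=\varpi/\alpha$, it reads
$$
\chi^2(\Omega-\omega)=a^2(\Omega_0-\Omega),\qquad \Omega_0=\epsilon/a^2 .\tag{29}
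$$
Here $p_\phi$ is a function of $\Omega$, so the right side of Eq. (5), $\Omega\nabla p_\phi$, is a gradient. We evaluate the coefficient of $\epsilon^2$ for $a\ll R$.

Equation (21) is uniformly elliptic when read in five dimensions, with $\varpi$ a radius in four of them. On inserting
$$
\Omega-\omega=\frac{a^2(\Omega_0-\omega)}{a^2+\chi^2},
$$
it has a unique decaying solution, and the maximum principle gives $0\le\omega\le\Omega_0$. The source is therefore bounded by a multiple of $\epsilon/(a^2+\varpi^2)$ within the star. The five-dimensional Green function then gives
$$
\omega+\varpi|\nabla\omega|\lesssim\epsilon\ln\left(2+\frac R{a+\varpi}\right),
$$
with $r^{-3}$ decay outside.

It follows that $T_g=O(\epsilon^2)$ uniformly in $a$. The velocity $v=\chi\Omega$ equals $\epsilon\chi/(a^2+\chi^2)$ up to terms which change the integrals below by $O(\epsilon^2)$.

Near the axis the transverse area element is $2\pi\alpha^2\chi\,d\chi$. For any Lipschitz function $g(r)$ we thus have
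$$
\int\alpha\sigma v^2g\,dV=4\pi\mu\epsilon^2\ln\frac Ra\int_0^R\rho\alpha s\,g\,dr+O(\epsilon^2).
$$
The flow is tangential, so Eq. (18) becomes
$$
\delta M_{\max}=2\mathcal KT\left[\langle\zeta-\eta\rangle+O\!\left(\frac1{\ln(R/a)}\right)\right].\tag{30}
$$
The brackets $\langle\,\cdot\,\rangle$ denote the radial average with weight $\rho\alpha s\,dr$. Narrow rotation lowers the maximum mass when $\langle\eta\rangle>\langle\zeta\rangle$.

### D. The stiffest causal equation of state

We now show that this inequality holds for $P=e-e_s$, where $e_s$ is the surface density. For this EOS
$$
c_s=1,\qquad h^2=2e/e_s-1,\qquad \rho=e_sh .
$$
Hence $\rho\alpha$ is constant, and the weight in Eq. (30) is $s\,dr$.

The critical star is known to have $e_c\simeq3.03\,e_s$ and $M/R\simeq0.354$ [17]. For the sign we need only $e_c\le3.1\,e_s$.

Let $S=4\pi r^2e_s$. Equations (10) and (11), together with Eq. (8), give
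$$
\left[r\alpha(\eta+\zeta)\right]'
=s\left[2+\frac{(1-y)^2-S}{y}\right]\eta-s\left[y+\frac1y+yx^2\right]\zeta .\tag{31}
$$
The second bracket is at least 2.

The first bracket is at most 2. To see this, suppose that $S<(1-y)^2$ at some radius. Since $m\le\frac{4\pi}3e_cr^3$, we have there
$$
1-y^2\le\frac{6.2}3\,S<\frac{6.2}3(1-y)^2,
$$
which requires $y<0.35$.

On the other hand, Eqs. (7) and (8) give $(r\alpha y)'=s(1-S)$. Up to the radius in question $S<1$ and $s\ge\alpha_c$. Moreover $\alpha/\alpha_c\le h_c\le\sqrt{5.2}<2.3$. Integration therefore gives $2.3\,y>1-S/3$, and so
$$
2.3\,y+\tfrac13(1-y)^2>1 .
$$
The left side increases with $y$ and is below $0.95$ at $y=0.35$. This is a contradiction.

Since $\eta,\zeta\ge0$ and $\eta(R)=0$, integration of Eq. (31) now yields
$$
2\int_0^Rs\,(\eta-\zeta)\,dr\ \ge\ R\mu\,\zeta(R)>0 .
$$
Finally we use $s\le1$, Eq. (13) and $x(R)=M/(R\mu^2)$. Equation (30) gives
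$$
\limsup_{a\to0}\frac{\delta M_{\max}}T\ \le\ -\frac RM\left(1-\frac{2M}R\right)^{3/2}\simeq-0.44 .\tag{32}
$$

Slow rotation of this kind thus lowers the maximum gravitational mass below its static value. By Eq. (19) it lowers the maximum baryon mass as well. The inequality is strict, so it persists for linear equations of state with $c_s$ slightly below unity.

### E. Soft equations of state

The rotational effect also requires stiff matter. Suppose that $c_s^2\le1/3$ throughout the critical star, and that the star contains no circular photon orbit, so that $x<1$.

For $D=\zeta-\eta$, Eqs. (10) and (11) give
$$
rD'+\left[\frac{1-x}{c_s^2}+W\right]D
=\left[(1-x)\left(\frac1{c_s^2}-3\right)+W+x^2+y^{-2}-1\right]\zeta .\tag{33}
$$
The right side is positive for $0<r<R$. The integrating factor vanishes at the center as $r^{1/c_0^2}$, and $D$ is regular there. Hence $D>0$ for $0<r<R$, and Eq. (30) shows that narrow rotation raises the maximum mass.

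## V. DISCUSSION

We now compare these results with earlier work.

Reference [2] identified the gravity of fluid motion as a possible cause of compression. That effect is the term $\eta e_x$ in Eq. (18), and we have shown that it can prevail. For the $\Gamma=2$ polytrope used there,
$$
c_s^2=\frac{2K\rho}{1+2K\rho}.
$$
The critical star has $K\rho_c\simeq0.32$ [18], so $c_0^2\simeq0.39$, which is above the threshold. Sound speeds above $1/\sqrt3$ are also favored in real neutron stars by the existence of two-solar-mass pulsars [19].

The relevant velocity, however, differs from the one proposed in Ref. [2]. It is the velocity within the star's own rest frame. A star with no such motion has $T=0$, however fast its fluid moves relative to the corotating frame of a binary. Moreover, the bench-mark star of Ref. [2] has $c_0^2\simeq0.19$, and a core vortex would expand it. Our mechanism therefore does not account for the compression of nonspinning stars reported in Refs. [2,4].

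The analyses of Lai [6], Flanagan [7] and Thorne [8] concern the tidal response of stars which have no internal flow of their own, or which spin uniformly. They do not include the flows of Sec. IV, and there is no conflict with them.

Favata's effect [9] is linear in the internal current and in the companion's field. It falls off as the $-7/2$ power of the separation. The present effect is quadratic in the current and persists at infinite separation. It requires relativistic stiffness, and so cannot appear with Newtonian self gravity.

The mass increases found in Ref. [10] refer to rapid rotation on scales comparable to the stellar radius. Equation (32) concerns slow rotation with a narrow core. Relativistic stars with meridional flow were constructed in Ref. [20], and heat is known to be able to lower the maximum baryon mass [21]. We know of no earlier demonstration that steady motion alone lowers the maximum mass, or of the criterion (1).

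The number $1/3$ has a familiar origin. The fluid part of Eq. (18) contains $\Theta_{ij}-\eta\gamma_{ij}$, which is the strain of $h^2\gamma_{ij}$, the conformal metric of Synge and Lichnerowicz [13]. At fixed circulation, an eddy of size $L\propto\rho^{-1/3}$ has
$$
v\propto(hL)^{-1}\propto\rho^{1/3-c_s^2}.
$$
This is the known law for vortical perturbations in cosmology [22]. When $c_s^2>1/3$, compression slows the eddy.

## VI. CONCLUSIONS

Table I summarizes our results. Velocity-dependent terms can compress a neutron star and lower its collapse threshold in full general relativity. For motion confined to the core, the dividing line is $c_0^2=1/3$ for every EOS. For the stiffest causal matter, differential rotation alone is sufficient.

**TABLE I.** Change in the maximum gravitational mass.

| Flow | Condition on the critical star | $\delta M_{\max}$ |
|---|---|---|
| Small core vortex | $c_0^2>1/3$ | negative |
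| Small core vortex | $c_0^2<1/3$ | positive |
| Narrow $j$-constant rotation | $P=e-e_s$ | negative, Eq. (32) |
| Narrow $j$-constant rotation | $c_s^2\le1/3$, no interior photon orbit | positive |

These statements concern equilibria at second order in the velocity, and the shifts are of the order of the kinetic energy. We have not studied the nonaxisymmetric stability of the flows, or whether an inspiral can generate them. For any tabulated EOS, Eqs. (10), (11) and (30) decide the sign of the rotational effect from the static star alone. The result can be tested with existing codes for differentially rotating stars.
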